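\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mult}{\mathcal{M}}
\newcommand{\iprod}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}
\title{A sharp uniqueness threshold for time-fractional Navier--Stokes
equations in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how much memory is needed to make three-dimensional incompressible
flow well-posed. If the viscous stress contains a time derivative of order at
least $1/5$, then the finite-energy weak solution exists globally, is unique and
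is as smooth in time as the force allows, for large data and in any open set.
For every smaller order, we construct two solutions with the same data and force
that both satisfy the energy equality. If instead the acceleration is replaced
by a Caputo derivative, then uniqueness fails for every order. The proofs rest
on the way fractional integrals commute with the scaling vector field, together
with an energy argument and a self-similar instability.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
We study an incompressible fluid whose viscous stress has a power-law memory,
\begin{equation}\label{eq: FNS}
\partial_tu+u\cdot\nabla u+\nabla P-(\nu+\partial_t^{1-\alpha})\Delta u=f,
\qquad\nabla\cdot u=0,
\end{equation}
for $x\in\Omega\subseteq\R^3$ and $0<t\le T$, with
\begin{align}
u(x,t)&=0&&\text{for $x\in\partial\Omega$ and $0<t\le T$,}\label{eq: bc}\\
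u(x,0)&=u_0(x)&&\text{for $x\in\Omega$.}\label{eq: ic}
\end{align}
Without the convective term, \eqref{eq: FNS} is the Rayleigh--Stokes problem for
a generalized second-grade fluid~\cite{BJLZ,Shen}, and as in that literature the
memory acts at a fixed point in space. The formal endpoint $\alpha=0$ gives the
Kelvin--Voigt equations, which are globally well-posed~\cite{Oskolkov}. The
endpoint $\alpha=1$ gives the Navier--Stokes equations, whose Leray--Hopf
solutions need not be unique~\cite{ABC}. Our aim is to locate the transition
between these two behaviours. We also decide the uniqueness question for the
other common time-fractional model~\cite{CarvalhoPlanas,ZhouPeng},
\begin{equation}\label{eq: Caputo}
\partial_t^\alpha(u-u_0)+u\cdot\nabla u+\nabla P-\Delta u=f,
\qquad\nabla\cdot u=0.
\end{equation}

Throughout, $0<\alpha<1$, $\nu\ge0$, and $\Omega$ is an open set that need not
be bounded or smooth. Fractional derivatives are of Riemann--Liouville type, so
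$\partial_t^{1-\mu}=\partial_t\FI^\mu$, where
\[
\FI^\mu\phi(t)=\int_0^t\omega_\mu(t-s)\phi(s)\,ds
\quad\text{and}\quad\omega_\mu(t)=t^{\mu-1}/\Gamma(\mu).
\]
Let $H$ and $V$ be the closures in $L_2(\Omega)^3$ and $H^1(\Omega)^3$ of the
divergence-free test fields. We write $\iprod{\cdot,\cdot}$ and $\|\cdot\|$ for
the inner product and norm in $L_2$, and define
\[
\iprod{Aw,v}=\iprod{\nabla w,\nabla v}
\quad\text{and}\quad
\iprod{B(u,w),v}=-\iprod{u\otimes w,\nabla v}\quad\text{for $v\in V$.}
\]
After integration in time, both models become an equation in $V'$,
\begin{equation}\label{eq: weak}
u+\FI^\alpha Au+\nu\FI^1Au+\FI^aB(u,u)=u_0+\FI^af,
\end{equation}
with $a=1$ for \eqref{eq: FNS}, and with $a=\alpha$ and $\nu=0$
for \eqref{eq: Caputo}. A \emph{weak solution} of
\eqref{eq: FNS}--\eqref{eq: ic} is a function
\[
u\in L_\infty\bigl((0,T);H\bigr)\cap L_p\bigl((0,T);V\bigr),\qquad p=2/\alpha,
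\]
that satisfies \eqref{eq: weak} with $a=1$ for almost every $t$. This is the
integrability supplied by the energy equality
\begin{equation}\label{eq: energy}
\tfrac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\,ds+\Q(\nabla u,t)
=\tfrac12\|u_0\|^2+\int_0^t\iprod{f,u}\,ds,
\end{equation}
in which $\Q$, defined in \eqref{eq: Q} below, is the energy dissipated by the
memory term.

\begin{theorem}\label{thm: main}
Let $\nu\ge0$ and $0<T<\infty$.
\begin{enumerate}
\item If $0<\alpha\le4/5$, then \eqref{eq: FNS}--\eqref{eq: ic} has exactly one
weak solution for each $u_0\in H$ and $f\in L_1\bigl((0,T);H\bigr)$. It belongs
to $C([0,T];H)$ and satisfies \eqref{eq: energy}.
\item If $4/5<\alpha<1$, $\Omega=\R^3$ and $u_0=0$, then there is an
$f\in L_1\bigl((0,T);H\bigr)$ for which \eqref{eq: FNS}--\eqref{eq: ic} has two
distinct weak solutions. Both belong to $C([0,T];H)$ and satisfy
\eqref{eq: energy}.
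\item If $0<\alpha<1$, $\Omega=\R^3$ and $u_0=0$, then there is an
$f\in L_1\bigl((0,T);H\bigr)$, lying in $L_r\bigl((0,T);V'\bigr)$ for all
$r<4/\alpha$, for which \eqref{eq: Caputo} has two distinct solutions in
$C([0,T];H)\cap L_2\bigl((0,T);V\bigr)$. Both satisfy the energy inequality
$\|u\|^2+2\FI^\alpha\|\nabla u\|^2\le2\FI^\alpha\iprod{f,u}$.
\end{enumerate}
\end{theorem}

The forces in parts 2 and 3 are unbounded as $t\to0$. For these two cases we
make no claim about $f=0$, or about blow-up from smooth data.

The closest earlier results concern dissipation that is fractional in space.
When $-\Delta$ is replaced by $(-\Delta)^s$ in the classical equations,
Lions~\cite{Lions} proves well-posedness for $s\ge5/4$. Khor, Miao and
Su~\cite{KMS} prove forced non-uniqueness below this exponent, building on the
case $s=1$ due to Albritton, Bru\'e and Colombo~\cite{ABC}. Memory acts
differently, since it adds no spatial derivatives to the dissipation and leaves
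no semigroup to work with. For \eqref{eq: FNS}, the linear theory is developed by
Bazhlekova et al.~\cite{BJLZ}. Barbu and Sritharan~\cite{BarbuSritharan} obtain
local solutions when the viscosity is a memory integral rather than a
derivative. For \eqref{eq: Caputo}, de Carvalho-Neto and
Planas~\cite{CarvalhoPlanas} construct mild solutions locally or for small data.
Zhou and Peng~\cite{ZhouPeng} construct global weak solutions, but treat
uniqueness only in two dimensions. To our knowledge, uniqueness of large
three-dimensional weak solutions had not been decided for either model at any
$\alpha\in(0,1)$.

Our starting point is the regularity theory of McLean, Mustapha, Ali and
Knio~\cite{MMAK} for linear, scalar, time-fractional advection--diffusion
equations. They commute powers of $t$ through the fractional integrals, so that
the positivity of the memory term controls $\partial_t^m(t^mu)$ just as it
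controls $u$. Their drift is smooth in time and Lipschitz in space, whereas ours
is the weak solution itself. We therefore use the commutator in integrated form,
as a dilation of time, in the manner of Angenent's parameter
trick~\cite{Angenent}. The same commutation lets us separate variables in the
counterexamples. Their construction follows the self-similar scenario of Jia and
\v{S}ver\'ak~\cite{JiaSverak} and Vishik~\cite{Vishik}, with the vortex ring
of~\cite{ABC}. It also uses an observation of Golovkin~\cite{Golovkin}, revived
by Dolce and Mescolini~\cite{DolceMescolini}, that reduces forced non-uniqueness
to a linear problem.

Section~\ref{sec: prelim} treats the linear equation. In
Section~\ref{sec: regularity} we prove part~1 of Theorem~\ref{thm: main} and
estimate the time derivatives of the solution. For instance, when $f=0$,
Theorem~\ref{thm: reg} gives
\[
\|\partial_t^mu\|+t^{\alpha/2}\|\partial_t^m\nabla u\|\le C_*t^{-m}\|u_0\|
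\quad\text{for $m\ge0$ and $0<t\le T$,}
\]
so the linear rates of~\cite{MMAK} persist for large three-dimensional flows.
Parts 2 and 3 are proved together in Section~\ref{sec: nonunique}. The unstable
steady flow needed there is constructed in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and notation}\label{sec: prelim}
In this section and the next, $C$ and $c$ are positive constants that depend only
on $\alpha$. Spaces are complexified when necessary, with $B$ extended
bilinearly. For a function $\phi$ with values in a Hilbert space, put
\begin{equation}\label{eq: Q}
\Q(\phi,t)=\frac{\sin(\pi\alpha/2)}{2\pi}
\int_{\R}|\xi|^{1-\alpha}\|\hat\phi_t(\xi)\|^2\,d\xi,
\qquad\hat\phi_t(\xi)=\int_0^te^{-i\xi s}\phi(s)\,ds.
\end{equation}
The Sobolev embedding $\dot H^{(1-\alpha)/2}(\R)\subset L_p(\R)$, applied to the
extension of $\phi$ by zero outside $(0,t)$, gives
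\begin{equation}\label{eq: Sobolev}
\|\phi\|_{L_p(0,t)}^2\le C\Q(\phi,t).
\end{equation}
We need the familiar positivity of the memory term~\cite{NohelShea} with a
complex factor in front.

\begin{lemma}\label{lem: positive}
If $\phi\in W^1_1(0,t)$ and $\lambda\in\C$ satisfies $|\lambda-1|\le1/2$, then
\[
\Re\biggl(\lambda^\alpha\int_0^t\iprod{\partial_s^{1-\alpha}\phi,\phi}\,ds\biggr)
\ge c\,\Q(\phi,t).
\]
When $\lambda=1$, the left-hand side equals $\Q(\phi,t)$.
\end{lemma}
\begin{proof}
Extend $\phi$ by zero. Its derivative is then a compactly supported measure of
total mass zero. Hence $\partial_s(\omega_\alpha*\phi)$ is integrable on $\R$,
with Fourier transform $(i\xi)^{1-\alpha}\hat\phi_t$. Since $\phi$ is bounded and
$\hat\phi_t=O(|\xi|^{-1})$, we may mollify, apply Parseval's identity and pass to
the limit to obtain
\[
\int_0^t\iprod{\partial_s^{1-\alpha}\phi,\phi}\,ds
=\frac1{2\pi}\int_\R(i\xi)^{1-\alpha}\|\hat\phi_t\|^2\,d\xi.
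\]
Because $|\arg\lambda|\le\pi/6$, we have
$\Re\bigl(\lambda^\alpha(i\xi)^{1-\alpha}\bigr)
\ge2^{-\alpha}\sin(\pi\alpha/3)|\xi|^{1-\alpha}$. Also,
$\Re(i\xi)^{1-\alpha}=\sin(\pi\alpha/2)|\xi|^{1-\alpha}$.
\end{proof}

Let $E=C([0,T];H)\cap L_p\bigl((0,T);V\bigr)$, and write
\[
\|w\|_{E(t)}=\max_{0\le s\le t}\|w(s)\|+\|\nabla w\|_{L_p((0,t);L_2)},
\qquad\|w\|_E=\|w\|_{E(T)}.
\]
We regard $A$ also as a self-adjoint operator in $H$, with $D(A^{1/2})=V$ and
$\|A^{1/2}v\|=\|\nabla v\|$. The exponent conjugate to $p$ is $p'=2/(2-\alpha)$.

\begin{lemma}\label{lem: linear}
Let $|\lambda-1|\le1/2$, $w_0\in H$ and $g=g_0+A^{1/2}g_1$, where
$g_0\in L_1\bigl((0,T);H\bigr)$ and $g_1\in L_{p'}\bigl((0,T);H\bigr)$. Then
\begin{equation}\label{eq: linear}
w+\lambda^\alpha\FI^\alpha Aw+\lambda\nu\FI^1Aw=w_0+\FI^1g
\end{equation}
has a unique solution $w=\Sol_\lambda(w_0,g)$ in $L_1\bigl((0,T);V\bigr)$. It
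belongs to $E$, and
\[
\|w\|_{E(t)}\le Cd(t),\quad\text{where}\quad
d(t)=\|w_0\|+\|g_0\|_{L_1((0,t);H)}+\|g_1\|_{L_{p'}((0,t);H)}.
\]
The operator $(w_0,g_0,g_1)\mapsto w\in E$ is analytic for $|\lambda-1|<1/2$. If
$\lambda=1$ and the data are real, then \eqref{eq: energy} holds with $w$, $w_0$
and $g$ in place of $u$, $u_0$ and $f$.
\end{lemma}
\begin{proof}
Let $\Pi_n$ be the spectral projection of $A$ for the interval $[0,n]$. Applying
$\Pi_n$ to \eqref{eq: linear} gives a Volterra equation in $\Pi_nH$ with an
integrable, operator-valued kernel. Its unique solution is $w_n=h_n+r_n*h_n$,
where $h_n=\Pi_nw_0+\FI^1\Pi_ng\in W^1_1$ and the integrable resolvent kernel
$r_n$ is analytic in $\lambda$. Any solution $w$ of \eqref{eq: linear} has
$\Pi_nw=w_n$ for all $n$, which proves uniqueness.

Since $w_n\in W^1_1$, we may differentiate its equation and take the inner
product with $w_n$. This gives
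\begin{multline}\label{eq: energy n}
\tfrac12\|w_n(t)\|^2+\nu\Re\lambda\int_0^t\|\nabla w_n\|^2\,ds
+\Re\biggl(\lambda^\alpha\int_0^t
\iprod{\partial_s^{1-\alpha}\nabla w_n,\nabla w_n}\,ds\biggr)\\
=\tfrac12\|\Pi_nw_0\|^2
+\Re\int_0^t\bigl(\iprod{g_0,w_n}+\iprod{g_1,A^{1/2}w_n}\bigr)\,ds.
\end{multline}
By Lemma~\ref{lem: positive} and H\"older's inequality,
\[
\|w_n(s)\|^2+\Q(\nabla w_n,s)\le Cd(t)\bigl(d(t)+\|w_n\|_{E(t)}\bigr)
\quad\text{for $s\le t$.}
\]
Together with \eqref{eq: Sobolev}, this yields $\|w_n\|_{E(t)}\le Cd(t)$ and
$\Q(\nabla w_n,t)\le Cd(t)^2$.

The same bounds apply to $w_n-w_k$, whose data $(\Pi_n-\Pi_k)(w_0,g_0,g_1)$ tend
to zero as $n,k\to\infty$. Thus $w_n$ converges in $E$, and in each norm
$\Q(\nabla\,\cdot,t)^{1/2}$, uniformly in $\lambda$. The limit solves
\eqref{eq: linear} and is analytic in $\lambda$. A bounded, strongly analytic
family of operators is analytic in norm. Letting $n\to\infty$ in
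\eqref{eq: energy n} gives the energy equality.
\end{proof}

The convective term is an admissible source in Lemma~\ref{lem: linear}. Indeed,
$A^{1/2}v\mapsto\nabla v$ extends to an isometry $J$ on $H$, and
\begin{equation}\label{eq: B form}
B(u,w)=-A^{1/2}J^*(u\otimes w),\qquad
\|J^*(u\otimes w)\|\le\|u\|_{L_4}\|w\|_{L_4}.
\end{equation}
Recall also that $\iprod{B(u,u),u}=0$ for real $u\in V$. Ladyzhenskaya's
inequality $\|v\|_{L_4}\le C\|v\|^{1/4}\|\nabla v\|^{3/4}$ implies
\begin{equation}\label{eq: L4}
\|w\|_{L_q((0,t);L_4)}\le C\|w\|_{E(t)},\quad\text{where $q=8/(3\alpha)$.}
\end{equation}
The threshold enters through the identity
\begin{equation}\label{eq: theta}
\frac1{p'}=\frac2q+\theta,\quad\text{where $\theta=1-\frac{5\alpha}4$.}
\end{equation}

Finally, let $\Mult$ denote multiplication by $t$. The commutator identity
$\Mult\FI^\mu-\FI^\mu\Mult=\mu\FI^{\mu+1}$ of~\cite{MMAK} leads to
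$\Mult\partial_t\FI^\mu=\FI^\mu(\Mult\partial_t+\mu)$. Its integrated form is
\begin{equation}\label{eq: dilation}
(\FI^\mu\phi)(\lambda t)=\lambda^\mu\bigl(\FI^\mu\phi(\lambda\,\cdot)\bigr)(t)
\quad\text{for $\lambda>0$,}
\end{equation}
which requires no differentiability of $\phi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness and regularity of the weak solution}\label{sec: regularity}
In this section $a=1$ and $0<\alpha\le4/5$, so that $\theta\ge0$. Put
\[
\B_\lambda(u,w)=-\lambda\Sol_\lambda\bigl(0,B(u,w)\bigr),\qquad\B=\B_1,
\qquad L_uw=\B(u,w)+\B(w,u).
\]
By Lemma~\ref{lem: linear} and \eqref{eq: B form}--\eqref{eq: theta}, the
bilinear map $\B_\lambda:E\times E\to E$ is analytic in $\lambda$, and
\begin{equation}\label{eq: bilinear}
\|\B_\lambda(u,w)\|_E\le CT^\theta\|u\|_E\|w\|_E.
\end{equation}
The next lemma plays the role of the fractional Gronwall inequality
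in~\cite{MMAK}. It needs only energy bounds on the drift.

\begin{lemma}\label{lem: inverse}
If $u\in E$, then $I-L_u$ is invertible on $E$. The norm of the inverse is
bounded in terms of $\alpha$ and an upper bound for $T^\theta\|u\|_E$.
\end{lemma}
\begin{proof}
For any partition $0=t_0<\dots<t_N=T$, the estimates just used give
\[
\|L_uw\|_{E(t_k)}\le C_1T^\theta\sum_{j=1}^k
\|u\|_{L_q((t_{j-1},t_j);L_4)}\|w\|_{E(t_j)},
\]
with $C_1=C_1(\alpha)$. By \eqref{eq: L4}, we can choose the partition so that
\[
C_1T^\theta\|u\|_{L_q((t_{j-1},t_j);L_4)}\le\tfrac12\quad\text{for all $j$,}
\qquad N\le1+(CT^\theta\|u\|_E)^q.
\]
Suppose that $w-\sigma L_uw=h$ with $0\le\sigma\le1$, and let
$y_k=\|w\|_{E(t_k)}$. Then $y_k\le\|h\|_E+\frac12\sum_{j=1}^ky_j$, and induction
gives $y_k\le2^k\|h\|_E$. This bound is uniform in $\sigma$, so the method of
continuity completes the proof.
\end{proof}

We can now prove part~1 of Theorem~\ref{thm: main}, together with a bound on the
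solution.

\begin{theorem}\label{thm: well posed}
For $u_0\in H$ and $f\in L_1\bigl((0,T);H\bigr)$ there is exactly one weak
solution $u$. It belongs to $E$ and satisfies \eqref{eq: energy}, and
\begin{equation}\label{eq: a priori}
\|u\|_E\le C\bigl(\|u_0\|+\|f\|_{L_1((0,T);H)}\bigr).
\end{equation}
\end{theorem}
\begin{proof}
Any weak solution lies in $L_q\bigl((0,T);L_4\bigr)$. By \eqref{eq: B form} and
\eqref{eq: theta}, Lemma~\ref{lem: linear} therefore applies with $g=f-B(u,u)$.
It shows that the weak solutions are exactly the solutions in $E$ of
\[
u=h+\B(u,u),\quad\text{where $h=\Sol_1(u_0,f)$.}
\]
It also gives \eqref{eq: energy}, because $\iprod{B(u,u),u}=0$, and
\eqref{eq: a priori} follows using \eqref{eq: Sobolev}.

If $u_1$ and $u_2$ are weak solutions, then $w=u_1-u_2$ satisfies
$w=L_{(u_1+u_2)/2}w$. Hence $w=0$ by Lemma~\ref{lem: inverse}.

For existence, suppose that $u^\sigma$ is a solution with data $\sigma(u_0,f)$
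for some $\sigma\in[0,1]$. This is true for $\sigma=0$. The function $u^\sigma+w$
is a solution with data $(\sigma+\delta)(u_0,f)$ provided
\[
w=(I-L_{u^\sigma})^{-1}\bigl(\delta h+\B(w,w)\bigr).
\]
By \eqref{eq: a priori} and Lemma~\ref{lem: inverse}, the inverse is bounded
independently of $\sigma$. By \eqref{eq: bilinear}, the contraction mapping
theorem then yields $w$ for $0\le\delta\le\delta_0$, with $\delta_0>0$
independent of $\sigma$. Finitely many steps reach $\sigma=1$.
\end{proof}

Next we show that the time derivatives of $u$ exist, and estimate them.

\begin{theorem}\label{thm: reg}
Let $m\ge0$ and $u_0\in H$. Assume that
$\Mult^jf^{(j)}\in L_1\bigl((0,2T);H\bigr)$ for $0\le j\le m+1$, and put
\[
D=\|u_0\|+\sum_{j=0}^{m+1}\int_0^Tt^j\|f^{(j)}(t)\|\,dt.
\]
Then $u\in C^m\bigl((0,T];V\bigr)$ and
\[
\|\partial_t^mu(t)\|+t^{\alpha/2}\|\partial_t^m\nabla u(t)\|\le C_*Dt^{-m}
\quad\text{for $0<t\le T$,}
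\]
where $C_*$ depends only on $\alpha$, $m$ and an upper bound for $T^\theta D$.
\end{theorem}
\begin{proof}
Let $u$ be the solution on $(0,2T)$. For real $\lambda$ near $1$, put
$u_\lambda(t)=u(\lambda t)$ and $f_\lambda(t)=\lambda f(\lambda t)$. By
\eqref{eq: dilation},
\begin{equation}\label{eq: u lambda}
u_\lambda=h_\lambda+\B_\lambda(u_\lambda,u_\lambda),
\quad\text{where $h_\lambda=\Sol_\lambda(u_0,f_\lambda)$.}
\end{equation}
Undoing the dilation and applying Theorem~\ref{thm: well posed}, we see that
$u_\lambda$ is the only real solution of \eqref{eq: u lambda} in $E$.

The map $\lambda\mapsto f_\lambda\in L_1\bigl((0,T);H\bigr)$ is $C^{m+1}$, and
its $j$th derivative at $\lambda=1$ is
$\Mult^jf^{(j)}+j\Mult^{j-1}f^{(j-1)}$. Hence $\lambda\mapsto h_\lambda\in E$ is
$C^{m+1}$. By Lemma~\ref{lem: inverse} and the implicit function theorem, so is
$\lambda\mapsto u_\lambda\in E$ near $\lambda=1$. Thus, for $0\le n\le m+1$,
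\[
v_n=\partial_\lambda^nu_\lambda\big|_{\lambda=1}=\Mult^n\partial_t^nu
\]
exists and belongs to $E$. Differentiating \eqref{eq: u lambda} $n\ge1$ times
gives
\[
(I-L_u)v_n=\partial_\lambda^nh_\lambda\big|_{\lambda=1}
+\sum_{\substack{i+j+k=n\\j,k<n}}\frac{n!}{i!\,j!\,k!}\,
(\partial_\lambda^i\B_\lambda)\big|_{\lambda=1}(v_j,v_k).
\]
Cauchy's estimates bound the $\lambda$-derivatives of $\Sol_\lambda$ and
$\B_\lambda$. Starting from \eqref{eq: a priori}, and using \eqref{eq: bilinear}
and Lemma~\ref{lem: inverse}, we obtain by induction that $\|v_n\|_E\le C_*D$ for
$n\le m+1$. This proves the bound on $\|\partial_t^mu\|$.

Since $\Mult\partial_tv_n=v_{n+1}+nv_n$, each $v_n$ with $n\le m$ is locally in
$W^1_p$ on $(0,T]$, with values in $V$. Therefore $u\in C^m\bigl((0,T];V\bigr)$.
The Sobolev inequality on the interval $(t/2,t)$ gives
\[
t^{1/p}\|\nabla v_m(t)\|\le C\bigl((m+1)\|v_m\|_E+\|v_{m+1}\|_E\bigr),
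\]
and $1/p=\alpha/2$.
\end{proof}

For unforced flows we can say more.

\begin{corollary}\label{cor: smooth}
Let $f=0$ and $u_0\in H$.
\begin{enumerate}
\item The solution $u:(0,\infty)\to H$ is real analytic.
\item If $\alpha=4/5$, then the estimate of Theorem~\ref{thm: reg} holds for all
$t>0$, with $C_*$ depending only on $m$ and $\|u_0\|$.
\item If $\Omega=\R^3$ and $u_0\in H^k(\R^3)^3$ for all $k$, then
$u\in C\bigl([0,\infty);H^k\bigr)\cap C^\infty\bigl((0,\infty);H^k\bigr)$ for all
$k$.
\end{enumerate}
\end{corollary}
\begin{proof}
When $f=0$, equation \eqref{eq: u lambda} is analytic in $\lambda$, so the
analytic implicit function theorem gives part~1. Part~2 holds because $\theta=0$.
For part~3, replace $u_0$ by $u_0(\cdot+y)$ in \eqref{eq: u lambda}. Then
$h_\lambda\in E$ is a $C^\infty$ function of $(\lambda,y)$ near $(1,0)$. Hence so
is the solution, which by uniqueness is $u(x+y,\lambda t)$. It follows that
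$\Mult^m\partial_t^m\partial_x^\gamma u\in E$ for all $m$, all multi-indices
$\gamma$ and all $T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Loss of uniqueness}\label{sec: nonunique}
We now take $\Omega=\R^3$ and $u_0=0$, and treat both models in the form
\eqref{eq: weak}. Thus either $a=1$ and $4/5<\alpha<1$, or else $a=\alpha$ and
$\nu=0$. In each case
\[
\kappa=\frac{5\alpha}4-a\quad\text{satisfies}\quad0<\kappa<1.
\]
From here on, $C$ may depend on $T$, $\nu$ and the fields constructed. Let
$H^s_\sigma$ be the space of divergence-free fields in $H^s(\R^3)$, and
$\mathbb P$ the Leray projection. Then $A=-\Delta$ and
$B(u,w)=\mathbb P(u\cdot\nabla w)$, and we write
\[
B_Uw=B(U,w)+B(w,U).
\]
If $U$ is a divergence-free test field, then
$B_U:H^2_\sigma\to H^{1/2}_\sigma$ is compact by Rellich's theorem.

The dilations $S_tG(x)=t^{-3\alpha/4}G(t^{-\alpha/2}x)$ are unitary on $H$ and
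satisfy $S_sS_t=S_{st}$. For $t\le1$ and $s\ge0$, the norm of $S_t$ on
$H^s_\sigma$ is at most $t^{-s\alpha/2}$. Moreover,
\begin{equation}\label{eq: scaling}
AS_t=t^{-\alpha}S_tA\quad\text{and}\quad
B_{t^\kappa S_tU}(t^zS_tW)=t^{z-a}S_tB_UW.
\end{equation}
The fields $t^zS_tW$ are eigenfunctions of the scaling vector field
$t\partial_t+\frac\alpha2x\cdot\nabla$, and by \eqref{eq: dilation} fractional
integration preserves their form. They replace the exponential modes of an
autonomous problem.

We use the following properties of the Mittag--Leffler function
$E_{\alpha,a}$~\cite[Chapter~1]{Podlubny}. For $x\ge0$ we have
$|E_{\alpha,a}(-x)|\le C/(1+x)$, and the function
$e(t)=t^{a-1}E_{\alpha,a}(-xt^\alpha)$ satisfies
\begin{equation}\label{eq: ML}
e+x\FI^\alpha e=\omega_a\quad\text{and}\quad
\int_0^\infty e^{-\mu t}e(t)\,dt=\frac1{\mu^a+x\mu^{a-\alpha}}
\quad\text{for $\Re\mu>0$.}
\end{equation}
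The first property implies that
\begin{equation}\label{eq: smoothing}
\|E_{\alpha,a}(-\tau^\alpha A)\|_{H^s_\sigma\to H^{s+j}_\sigma}
\le C(1+\tau^{-j\alpha/2})\quad\text{for $\tau>0$ and $0\le j\le2$.}
\end{equation}
For $\Re z\ge2$, define
\[
\T(z)G=\int_0^1(1-s)^{a-1}E_{\alpha,a}\bigl(-(1-s)^\alpha A\bigr)
s^{z-a}S_sG\,ds.
\]

\begin{lemma}\label{lem: T}
The operator $\T(z):H^{1/2}_\sigma\to H^2_\sigma$ is bounded, and its norm tends
to zero as $\Re z\to\infty$. If $a=1$, the same is true of
$\T(z):H\to H^2_\sigma$. In either case, $\eta(t)=t^zS_t\T(z)G$ satisfies
\[
\eta+\FI^\alpha A\eta=\FI^ag,\quad\text{where $g(t)=t^{z-a}S_tG$.}
\]
\end{lemma}
\begin{proof}
By \eqref{eq: smoothing}, the two norms are bounded by constant multiples of
\[
\int_0^1(1-s)^{a-1-3\alpha/4}s^{\Re z-a-\alpha/4}\,ds
\quad\text{and}\quad\int_0^1(1-s)^{-\alpha}s^{\Re z-1}\,ds.
\]
Both integrals are finite and tend to zero as $\Re z\to\infty$. Using
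\eqref{eq: scaling} and rescaling the variable of integration,
\[
\eta(t)=\int_0^t(t-s)^{a-1}E_{\alpha,a}\bigl(-(t-s)^\alpha A\bigr)g(s)\,ds,
\]
so the equation for $\eta$ follows from the first identity in \eqref{eq: ML}.
\end{proof}

The next lemma turns an unstable steady flow into an unstable self-similar one.
It relies on Lemmas~\ref{lem: persistence} and \ref{lem: ring} from the Appendix.

\begin{lemma}\label{lem: mode}
There exist a real, divergence-free field $\bar U\in C_c^\infty(\R^3)^3$, a
number $z$ with $\Re z\ge2$, and a non-zero $W\in H^2_\sigma$ such that
$W+\T(z)B_{\bar U}W=0$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem: ring} with $b=1-\alpha/a$ and $\delta=a\pi/2$ to obtain
$U$, $\epsilon$ and $\Lambda$. Put $\mu_0=\Lambda^{1/a}$, so that $\Re\mu_0>0$.
The compact operators
\[
K(\mu)=(\mu^a+\epsilon\mu^{a-\alpha}A)^{-1}B_U\quad\text{on $H^2_\sigma$}
\]
are analytic for $\Re\mu>0$, and tend to zero in norm as $\mu\to+\infty$ along
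the real axis. By construction, $I+K(\mu_0)$ is not invertible.

For large $M$, set
\[
\ell=(\epsilon M^\alpha)^{-1/2},\quad\bar U=M^a\ell\,U(\cdot/\ell),\quad
W=\tilde W(\cdot/\ell),\quad z=M\mu+a-1.
\]
The spatial rescaling commutes with $S_s$. After the substitution
$s=e^{-\sigma/M}$, the required equation becomes
$\tilde W+\T_M(\mu)B_U\tilde W=0$, where
\[
\T_M(\mu)G=\int_0^\infty e^{-\mu\sigma}\tau^{a-1}
E_{\alpha,a}(-\epsilon\tau^\alpha A)S_{e^{-\sigma/M}}G\,d\sigma,
\qquad\tau=M(1-e^{-\sigma/M}).
\]
For $M\ge1$ we have $\tau\ge\frac12\min(\sigma,1)$. Hence, for $\mu$ near $\mu_0$
and $M$ large, \eqref{eq: smoothing} bounds the $H^2$-norm of the integrand by
\[
Ce^{-\sigma\Re\mu_0/2}\bigl(1+\sigma^{a-1-3\alpha/4}\bigr)\|G\|_{H^{1/2}},
\]
which is integrable in $\sigma$. As $M\to\infty$, we have $\tau\to\sigma$ and
$S_{e^{-\sigma/M}}G\to G$ in $H^{1/2}_\sigma$. Dominated convergence and
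\eqref{eq: ML} give
\[
\T_M(\mu)G\to(\mu^a+\epsilon\mu^{a-\alpha}A)^{-1}G\quad\text{in $H^2_\sigma$,}
\]
uniformly for $\mu$ near $\mu_0$. Since $B_U$ is compact,
$\T_M(\mu)B_U\to K(\mu)$ in norm, again uniformly. For all large $M$,
Lemma~\ref{lem: persistence} provides a solution $\tilde W\ne0$ with $\mu$ close
to $\mu_0$. Taking $M$ large enough also ensures that $\Re z\ge2$.
\end{proof}

Fix this $\bar U$, and define the background flow
\[
\bar u(t)=t^\kappa S_t\bar U.
\]
When $\nu>0$, the Newtonian viscosity breaks the scaling. It is of lower order as
$t\to0$, however, and a convergent series accounts for it.

\begin{lemma}\label{lem: eta}
There is a real $\eta\in C([0,T];H^2_\sigma)$, not identically zero, such that
$\|\eta(t)\|_{H^2}\le Ct$ and
\begin{equation}\label{eq: linearized}
\eta+\FI^\alpha A\eta+\nu\FI^1A\eta+\FI^aB_{\bar u}\eta=0.
\end{equation}
\end{lemma}
\begin{proof}
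The equation has real coefficients, so it suffices to find a complex solution. If
$\nu=0$, take $\eta=t^zS_tW$ and use \eqref{eq: scaling} with
Lemmas~\ref{lem: T} and \ref{lem: mode}. The bound holds because
$\Re z-\alpha\ge1$.

Suppose that $\nu>0$, so that $a=1$, and put $z_j=z+j(1-\alpha)$. By
Lemma~\ref{lem: T}, the operator $I+\T(z_j)B_{\bar U}$ is invertible on
$H^2_\sigma$ for all large $j$. After replacing $z$ by the last $z_j$ for which
it is not, we may assume invertibility for every $j\ge1$. By the Fredholm
alternative there is still a non-zero $W_0$ with $W_0+\T(z)B_{\bar U}W_0=0$.
Define $W_j\in H^2_\sigma$ recursively by
\[
W_j+\T(z_j)B_{\bar U}W_j=-\nu\T(z_j)AW_{j-1}\quad\text{for $j\ge1$.}
\]
Lemma~\ref{lem: T} shows that $\|W_j\|_{H^2}\le\epsilon_j\|W_{j-1}\|_{H^2}$ with
$\epsilon_j\to0$. Hence, with $\eta_j=t^{z_j}S_tW_j$, the series
$\eta=\sum_{j\ge0}\eta_j$ converges in $C([0,T];H^2_\sigma)$ and obeys the stated
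bound. Since $A\eta_{j-1}=t^{z_j-1}S_tAW_{j-1}$, Lemma~\ref{lem: T} gives
\[
\eta_j+\FI^\alpha A\eta_j+\FI^1B_{\bar u}\eta_j=-\nu\FI^1A\eta_{j-1},
\quad\text{where $\eta_{-1}=0$.}
\]
Summing over $j$ yields \eqref{eq: linearized}. Finally,
$t^{-\Re z}\|\eta(t)\|\to\|W_0\|\ne0$ as $t\to0$.
\end{proof}

\begin{theorem}\label{thm: nonunique}
There is a force $f\in C\bigl((0,T];H\bigr)$ with $\|f(t)\|\le Ct^{\kappa-a}$ for
which \eqref{eq: weak}, with $u_0=0$, has two distinct solutions
$u_\pm\in C\bigl((0,T];H^2_\sigma\bigr)$. They satisfy
\begin{equation}\label{eq: u pm}
\|u_\pm(t)\|+t^{\alpha/2}\|\nabla u_\pm(t)\|+t^\alpha\|Au_\pm(t)\|\le Ct^\kappa.
\end{equation}
If $a=\alpha$, then also $\|f(t)\|_{V'}\le Ct^{-\alpha/4}$.
\end{theorem}
\begin{proof}
Let $Y=L_2\cap\dot H^{-1}$. This space contains all test fields, and $S_s$ is a
contraction on it for $s\le1$. We have $t\partial_tS_t=S_t\Theta$, where
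$\Theta=-\frac\alpha4(3+2x\cdot\nabla)$ commutes with every $S_s$. For a test
field $G$, and for $\sigma>-1$ and $0<b\le1$,
\[
\FI^b(t^\sigma S_tG)=t^{\sigma+b}S_tG_b,\quad\text{where}\quad
G_b=\int_0^1\omega_b(1-s)s^\sigma S_sG\,ds.
\]
Both $G_b$ and $\Theta G_b$ belong to $Y$, so
\[
\partial_t\FI^b(t^\sigma S_tG)=t^{\sigma+b-1}S_t(\sigma+b+\Theta)G_b.
\]
The same is true for $b=0$, with $G_0=G$. Applying this to $\bar u$ and to
$A\bar u=t^{\kappa-\alpha}S_tA\bar U$, where $\kappa-\alpha>-1$, we find an
$F\in H\cap Y$ such that
\[
\bar f:=\partial_t\FI^{1-a}\bar u+\partial_t\FI^{1+\alpha-a}A\bar u
+B(\bar u,\bar u)+\nu A\bar u=t^{\kappa-a}S_tF+\nu A\bar u.
\]
The two fractional integrals in this formula are $O(t^{\kappa+1-a})$, and so
vanish at $t=0$. Applying $\FI^a$ therefore shows that $\bar u$ solves
\eqref{eq: weak} with force $\bar f$.

Following Golovkin~\cite{Golovkin}, put
\[
u_\pm=\bar u\pm\eta\quad\text{and}\quad f=\bar f+B(\eta,\eta).
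\]
Then $B(u_\pm,u_\pm)=B(\bar u,\bar u)\pm B_{\bar u}\eta+B(\eta,\eta)$, so by
\eqref{eq: linearized} both fields solve \eqref{eq: weak} with force $f$. The
bounds follow from \eqref{eq: scaling} and Lemma~\ref{lem: eta}, since
$\|B(\eta,\eta)\|\le C\|\eta\|_{H^2}^2$. For the last bound, note that
$\|S_tF\|_{\dot H^{-1}}=t^{\alpha/2}\|F\|_{\dot H^{-1}}$, and that
$\kappa-a+\alpha/2=-\alpha/4$ when $a=\alpha$.
\end{proof}

It remains to check the energy relations.

\begin{proof}[Proof of Theorem~\ref{thm: main}, parts 2 and 3]
Since $\kappa>0$, the force in Theorem~\ref{thm: nonunique} belongs to
$L_1\bigl((0,T);H\bigr)$. Let $u$ be either of $u_\pm$. By \eqref{eq: u pm}, we
have $u\in C([0,T];H)\cap L_2\bigl((0,T);V\bigr)$ and
\[
\|B(u,u)\|\le\|u\|_{L_6}\|\nabla u\|_{L_3}
\le C\|\nabla u\|^{3/2}\|Au\|^{1/2}\le Ct^{\kappa-a}.
\]
If $a=1$, then Lemma~\ref{lem: linear} applies with $g_0=f-B(u,u)$ and $g_1=0$.
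It shows that $u\in E$ and that \eqref{eq: energy} holds, which proves part~2.

If $a=\alpha$, then $u=\FI^\alpha\phi$, where $\phi=f-Au-B(u,u)$ is continuous on
$(0,T]$ and $\|\phi(t)\|\le Ct^{-3\alpha/4}$. For real, absolutely continuous $v$
with $v(0)=0$, Alikhanov~\cite{Alikhanov} shows that
$\partial_t^\alpha(v^2)\le2v\,\partial_t^\alpha v$. Applying this to the
coordinates of $\FI^\alpha\phi$ in an orthonormal basis gives
\[
\|\FI^\alpha\phi\|^2\le2\FI^\alpha\iprod{\phi,\FI^\alpha\phi}
\]
whenever $\phi$ is smooth and vanishes near $t=0$. The inequality extends to our
$\phi$ by dominated convergence. Since
$\iprod{\phi,u}=\iprod{f,u}-\|\nabla u\|^2$, part~3 follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Technical lemmas on instability}
Lemma~\ref{lem: mode} needs an unstable steady flow with two special features.
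The viscosity depends on the eigenvalue, and the eigenvalue must lie close to the
real axis. We construct such a flow by repeated use of a standard operator
version of Hurwitz's theorem.

\begin{lemma}\label{lem: persistence}
Let $K(\mu)$ be an analytic family of compact operators on a Hilbert space,
defined on a connected open subset of $\C$. Assume that $I+K(\mu)$ is invertible
for some $\mu$, but not for $\mu=\mu_0$. Let $K_n$ be analytic families of
compact operators that converge to $K$ in norm, uniformly near $\mu_0$. Then, for
all large $n$, there are points $\mu_n\to\mu_0$ such that $I+K_n(\mu_n)$ has a
non-trivial kernel.
\end{lemma}
\begin{proof}
By the analytic Fredholm theorem, $I+K$ is invertible on every sufficiently small
circle centred at $\mu_0$. On such a circle, $(I+K_n)^{-1}$ exists and is
uniformly bounded for large $n$. Suppose that $I+K_n$ were invertible throughout
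the enclosed disc for infinitely many $n$. The maximum principle would then bound
$(I+K_n(\mu_0))^{-1}$ along this subsequence, and $I+K(\mu_0)$ would be
invertible. This contradiction and the Fredholm alternative prove the lemma.
\end{proof}

We begin in the plane, where $A$ and $B_U$ have their obvious meanings. The idea
of smoothing a piecewise-constant vortex is taken from Castro, Faraco, Mengual
and Solera~\cite{CFMS}.

\begin{lemma}\label{lem: plane}
Let $0\le b<1$ and $0<\delta\le\pi/2$. There exist a real, divergence-free field
$U\in C_c^\infty(\R^2)^2$, numbers $\epsilon>0$ and $\Lambda\ne0$ with
$|\arg\Lambda|<\delta$, and a non-zero, divergence-free $w\in H^2(\R^2)^2$ such
that
\begin{equation}\label{eq: unstable}
(\Lambda+\epsilon\Lambda^bA)w+B_Uw=0.
\end{equation}
\end{lemma}
\begin{proof}
Use polar coordinates $(\varrho,\vartheta)$ for $y\in\R^2$. A radial vorticity
$Z(\varrho)$ generates the velocity
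\[
U=\zeta(\varrho)y^\perp,\quad\text{where}\quad
\zeta(\varrho)=\varrho^{-2}\int_0^\varrho Z(s)s\,ds.
\]
Let $X\subset L_2(\R^2)$ consist of the functions
$\varphi=g(\varrho)e^{2i\vartheta}$. Such a vorticity generates the velocity
$w=\nabla^\perp(\psi e^{2i\vartheta})$, where
\begin{equation}\label{eq: Green}
\psi(\varrho)=-\frac14\int_0^\infty G(\varrho,s)g(s)s\,ds,\qquad
G(\varrho,s)=\min(\varrho/s,s/\varrho)^2.
\end{equation}
With $\Lambda=-2ic$, the linearized Euler equation
$\Lambda\varphi+U\cdot\nabla\varphi+w\cdot\nabla Z=0$ reads
$(\zeta-c)g=Z'\psi/\varrho$. For $\Im c>0$, this is equivalent to
\begin{equation}\label{eq: Rayleigh}
\psi(\varrho)+\frac14\int_0^\infty G(\varrho,s)\frac{\psi(s)}{\zeta(s)-c}\,dZ(s)=0.
\end{equation}

\emph{Step 1: a piecewise-constant vortex.} Suppose that $Z$ is a step function
with jumps $d_j$ at radii $s_j$. In terms of the unknowns
$\psi(s_j)/(\zeta(s_j)-c)$, equation \eqref{eq: Rayleigh} says that $c$ is an
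eigenvalue of the matrix with entries
\[
\zeta(s_i)\delta_{ij}+\tfrac14G(s_i,s_j)d_j.
\]
Let $Z_*$ equal $2/3$ for $\varrho<3^{-1/2}$, equal $-1/3$ for
$3^{-1/2}<\varrho<1$, and vanish for $\varrho>1$. Its total circulation is zero.
Its angular velocity is $1/3$ for $\varrho\le3^{-1/2}$ and zero for
$\varrho\ge1$. The corresponding matrix is
\[
N=\frac1{12}\begin{pmatrix}1&1/3\\-1&1\end{pmatrix},
\quad\text{with eigenvalues}\quad\frac1{12}\Bigl(1\pm\frac i{\sqrt3}\Bigr).
\]
To remove the real part, we surround this vortex by a large counter-rotating
copy, taking
\[
Z(\varrho)=Z_*(\varrho)-\tfrac14Z_*(\varrho/L).
\]
The resulting $4\times4$ matrix has diagonal blocks $N-\frac1{12}I$ and
$-\frac14N$, and its other entries are $O(L^{-2})$. For large $L$ it therefore
has an eigenvalue $c$ close to $i/(12\sqrt3)$. Fix $L$ so that $\Lambda=-2ic$
satisfies $|\arg\Lambda|<\delta$.

\emph{Step 2: smoothing.} Choose smooth functions $\chi_{n,j}\ge0$, supported
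within distance $1/n$ of $s_j$, with $\int\chi_{n,j}(s)s^2\,ds=s_j^2$. Define
\[
Z_n(\varrho)=-\sum_jd_j\int_\varrho^\infty\chi_{n,j}(s)\,ds.
\]
Then $Z_n$ is constant near the origin and has zero circulation, so its velocity
is a test field. Also, $\zeta_n\to\zeta$ uniformly on the interval
$\mathcal J=[1/2,2L]$.

Write \eqref{eq: Rayleigh} for $Z$ and for $Z_n$ as $\psi+K(c)\psi=0$ and
$\psi+K_n(c)\psi=0$ in $H^1(\mathcal J)$. The map
$s\mapsto G(\cdot,s)\in H^1(\mathcal J)$ is continuous, and the unit ball of
$H^1(\mathcal J)$ is bounded and equicontinuous. Hence these operators are
compact, and $K_n\to K$ in norm, locally uniformly for $\Im c>0$. Since
$K(c)\to0$ as $\Im c\to\infty$, Lemma~\ref{lem: persistence} applies. Replacing
$Z$ by $Z_n$ for some large $n$, we obtain a test field $U$ for which the
linearized Euler equation has a non-zero solution in $X$, with
$|\arg\Lambda|<\delta$.

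\emph{Step 3: viscosity.} By \eqref{eq: Green}, the operator
$\mathcal K\varphi=w\cdot\nabla Z$ is Hilbert--Schmidt on $X$. For $\Re\Lambda>0$
and $\epsilon>0$ we have $\Re\Lambda^b>0$, so by the Lax--Milgram theorem
\[
R_\epsilon(\Lambda)=(\Lambda-\epsilon\Lambda^b\Delta+U\cdot\nabla)^{-1}
\]
exists on $L_2(\R^2)$ with norm at most $1/\Re\Lambda$. It commutes with
rotations and so preserves $X$. Let $R_0(\Lambda)$ be multiplication by
$(\Lambda+2i\zeta)^{-1}$ on $X$. For test functions $h\in X$,
\[
R_\epsilon h-R_0h=\epsilon\Lambda^bR_\epsilon\Delta R_0h\to0
\quad\text{as $\epsilon\to0$.}
\]
By density and compactness, $R_\epsilon\mathcal K\to R_0\mathcal K$ in norm,
locally uniformly in $\Lambda$. Step~2 shows that $I+R_0\mathcal K$ is not
invertible at some $\Lambda$ in the sector, and it is invertible for large
$\Re\Lambda$. Lemma~\ref{lem: persistence} thus gives $\epsilon>0$, a number
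$\Lambda$ with $|\arg\Lambda|<\delta$, and a non-zero $\varphi\in X$ such that
\[
(\Lambda-\epsilon\Lambda^b\Delta)\varphi+U\cdot\nabla\varphi+w\cdot\nabla Z=0.
\]
The associated velocity $w$ is odd, bounded by \eqref{eq: Green}, and locally in
$H^1$. The field $\tilde w=-(\Lambda+\epsilon\Lambda^bA)^{-1}B_Uw$ belongs to
$H^2$, is odd and divergence-free, and has curl $\varphi$. Hence $w-\tilde w$ is
harmonic and lies in $L_\infty+L_2$, so it is constant. Being odd, it is zero,
which proves \eqref{eq: unstable}.
\end{proof}

As in~\cite{ABC}, we pass to three dimensions by bending the vortex into a large
ring. Since the viscosity is already fixed, a compactness argument is enough.

\begin{lemma}\label{lem: ring}
Lemma~\ref{lem: plane} remains true with $\R^3$ in place of $\R^2$.
\end{lemma}
\begin{proof}
Let $U$ and $\epsilon$ be given by Lemma~\ref{lem: plane}, and let $\mathcal D$
be a disc that contains the support of $U$. For $g\in L_2(\mathcal D)^2$ and
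$\Re\Lambda>0$, define
\[
K_\infty(\Lambda)g=(\Lambda+\epsilon\Lambda^bA)^{-1}\,
\mathbb P\,\nabla\cdot(U\otimes g+g\otimes U)\Big|_{\mathcal D}.
\]
This is an analytic family of compact operators that tends to zero as
$\Lambda\to+\infty$. By \eqref{eq: unstable}, $I+K_\infty(\Lambda)$ is not
invertible for some $\Lambda$ with $|\arg\Lambda|<\delta$.

Let $r$ be the distance to the $x_3$-axis in $\R^3$. For large $R$, put
\[
y=(r-R,x_3)\quad\text{and}\quad\rho=r/R=1+y_1/R.
\]
We identify a planar field $W(y)$ with the axisymmetric, swirl-free field
$W_1e_r+W_2e_3$, whose divergence is $\rho^{-1}\nabla_y\cdot(\rho W)$. In
particular, $U_R=\rho^{-1}U$ is a divergence-free test field on $\R^3$. For
$g\in L_2(\mathcal D)^2$, let
\[
W_R=(\Lambda+\epsilon\Lambda^bA)^{-1}\,
\mathbb P\,\nabla\cdot(U_R\otimes g+g\otimes U_R)\in H^1_\sigma(\R^3).
\]
This field is invariant under rotations about the axis and under reflections in
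planes containing the axis, so it is axisymmetric and swirl-free. Define
$K_R(\Lambda)g=W_R|_{\mathcal D}$. This is again an analytic family of compact
operators on $L_2(\mathcal D)^2$.

For every axisymmetric, swirl-free $\Phi\in H^1_\sigma(\R^3)$, the weak
formulation divided by $2\pi R$ reads
\begin{multline}\label{eq: ring}
\int_{y_1>-R}\Bigl(\Lambda W_R\cdot\Phi+\epsilon\Lambda^b\bigl(
\nabla_yW_R:\nabla_y\Phi+r^{-2}W_{R,1}\Phi_1\bigr)\Bigr)\rho\,dy\\
=-\int_{\mathcal D}(U\otimes g+g\otimes U):\nabla_y\Phi\,dy.
\end{multline}
Choosing $\Phi=\overline{W_R}$ and taking real parts gives
\[
\int_{y_1>-R}\bigl(|W_R|^2+|\nabla_yW_R|^2\bigr)\rho\,dy\le C\|g\|^2,
\]
uniformly for large $R$ and locally uniformly in $\Lambda$.

Now let $R_n\to\infty$, $\Lambda_n\to\Lambda$ with $\Re\Lambda>0$, and
$g_n\rightharpoonup g$. Along a subsequence, the corresponding fields $W_{R_n}$
converge weakly in $H^1_{\mathrm{loc}}(\R^2)$ to a divergence-free field in
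$H^1(\R^2)^2$. In \eqref{eq: ring}, take $\Phi=\rho^{-1}\Phi_0$ with $\Phi_0$ a
divergence-free planar test field. Since $\rho\to1$ with all derivatives on
compact sets, the limit solves the planar problem that defines
$K_\infty(\Lambda)g$. That problem has a unique solution, so by Rellich's theorem
\[
K_{R_n}(\Lambda_n)g_n\to K_\infty(\Lambda)g\quad\text{in $L_2(\mathcal D)^2$.}
\]
The sequence $K_\infty(\Lambda_n)g_n$ has the same limit. It follows that
$K_R\to K_\infty$ in norm, locally uniformly in $\Lambda$.

By Lemma~\ref{lem: persistence}, for large $R$ there exist $\Lambda$ with
$|\arg\Lambda|<\delta$ and $g\ne0$ such that $g+K_R(\Lambda)g=0$. The field
$w=-W_R$ then equals $g$ on $\mathcal D$, and so satisfies
$(\Lambda+\epsilon\Lambda^bA)w+B_{U_R}w=0$. Since $B_{U_R}w\in L_2$, we have
$w\in H^2_\sigma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
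\end{document}
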